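\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\mc{{\mathbb{C}}}
\def\mq{{\mathbb{Q}}}
\def\mf{{\mathbb{F}}}
\def\caa{{\cal{A}}}
\def\cbb{{\cal{B}}}
\def\frt{{\cal{A}}(G_q)}
\def\qdet{{\cal{D}}_q}
\def\coc{^{\mathrm{coc}}}
\def\Tr{{\rm{Tr}}}
\def\End{{\rm{End}}}
\def\im{{\rm{im}}}

\begin{document}

\title{Cocommutative elements in FRT-bialgebras:\\ a short proof of a theorem of\\ Domokos and Lenagan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domokos and Lenagan found generators, relations and a monomial basis for the algebra of cocommutative elements in the FRT-bialgebras of $SL_q(N)$, $Sp_q(N)$ and $O_q(N)$. A short proof of their theorem is given, under the same assumptions on $q$. The dimension in each degree is bounded from above by working directly with the R-matrix. The bound is then seen to be attained by evaluating at diagonal matrices, together with one further coset in the case of $O_q(2l)$. The proof needs no Peter-Weyl decomposition, no quantized enveloping algebra, and no fundamental theorem of invariant theory.
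\end{abstract}

\section{Introduction}\label{sec:intro}

The cocommutative elements of a bialgebra play the part of class functions. For quantum $N\times N$ matrices, with $q$ not a root of unity, they were determined in \cite{dl1}: they form a polynomial algebra in the sums of principal quantum minors. In \cite[Theorem 3.3]{dl}, Domokos and Lenagan extended this to the bialgebras $\frt$ attached in \cite{rtf} to the symplectic and orthogonal groups, for transcendental $q$. In the orthogonal case the generators are dependent, and the theorem supplies defining relations, a basis, and the Hilbert series.

The proof in \cite{dl} transports the multiplication table to $q=1$. It starts from Hayashi's Peter-Weyl decomposition \cite{h}, which rests on quantum Brauer-Schur-Weyl duality, and it embeds $\frt$ into ${\cal O}(G_q)\otimes\mc[z]$. Tensor product multiplicities are shown to be independent of $q$; for $O_q(2l)$ this involves an integral form of the quantized enveloping algebra. The classical problem is then solved by identifying $\caa(G)$ with the coordinate ring of a cone, and applying the first fundamental theorem for orthogonal and symplectic matrix invariants.

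Two other lines of work are close to this topic. Goodearl and Lenagan \cite{gl} gave a general method for lifting classical theorems on invariants to transcendental $q$, and applied it to conjugation of quantum matrices. Ogievetsky and Pyatov study, by R-matrix calculus, the {\it characteristic subalgebra} of a wider class of quantum matrix algebras. They obtain generators for it in \cite{op}, and quadratic {\it reciprocal relations} for the orthogonal case in \cite{po}.

Here we prove the theorem of Domokos and Lenagan (Theorem~\ref{thm:main} below) by comparing two estimates. In Section~\ref{sec:count}, the dimension of the space of cocommutative elements of degree $r$ is bounded by the number of certain partitions. In Section~\ref{sec:values}, each of these partitions gives a monomial in the proposed generators, and these monomials are linearly independent already as functions on a small group $\Gamma$ of ordinary matrices. So they form a basis, and any homogeneous identity between cocommutative elements may be checked on $\Gamma$. Commutativity and the relations follow at once. No tensor product is decomposed, and the case $q=1$ of the theorem is a conclusion, not an input.

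Apart from Wedderburn theory, we quote three textbook facts, all stated in Section~\ref{sec:frt}: the identities satisfied by the R-matrix, the monomial basis of the quantum exterior algebra, and the labelling of the simple modules of a semisimple Hecke algebra.

The individual tools have precedents. Viewing a homogeneous component of $\frt$ as the dual of a commutant is standard, see \cite{h}, \cite{ks}. The reduction from degree $r$ to degree $r-2$ comes from \cite{bw}, \cite{wenzl}, and the vanishing lemma for traceless tensors is due to Weyl \cite{w}; short proofs of both are included as appendices. Specialization to $q=1$ is used in the spirit of \cite{gl}. Restricting class functions to a torus is a classical device. For $O(2l)$, our $\Gamma$ is essentially the set used in Appendix B of \cite{dl} to exclude further relations at $q=1$, and its extra reflection corresponds to the generator that Hayashi adjoins to $U_q({\mathrm{so}}_{2l})$. The shortcut lies in evaluating the quantum algebra itself on $\Gamma$, and letting a dimension count do the rest.

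\section{R-matrices and the FRT-bialgebra}\label{sec:frt}

The base field is $\mc$, and $G_q$ is one of $SL_q(N)$, $Sp_q(N)$ with $N=2l\geq 2$, or $O_q(N)$ with $N\in\{2l,2l+1\}$, $N\geq 3$. The parameter $q\in\mc^{\times}$ is not a root of unity for $SL_q(N)$, and it is transcendental in the other two cases, where we fix a square root $q^{1/2}$. The value $q=q^{1/2}=1$ is permitted throughout as well.

Let $V=\mc^N$, with basis $e_1,\ldots,e_N$ and matrix units $E_{ij}$. We write $R\in\End(V\otimes V)$ for the R-matrix of \cite{rtf} composed with the flip (this is $\hat R$ in \cite{dl}, \cite{ks}). For $SL_q(N)$ it is
\[R=\sum_{i,j}q^{\delta_{ij}}E_{ji}\otimes E_{ij}+(q-q^{-1})\sum_{i>j}E_{jj}\otimes E_{ii},\]
and in this case we put $K=0$.

In the other cases let $i'=N+1-i$, and let $\epsilon=1$ for $O_q(N)$, $\epsilon=-1$ for $Sp_q(N)$. For $i\leq l$ put $\epsilon_i=1$, $\epsilon_{i'}=\epsilon$ and $p_i=-p_{i'}=(N+1-\epsilon)/2-i$. If $i=i'$, put $\epsilon_i=1$ and $p_i=0$. With $F_{ij}=\epsilon_i\epsilon_jq^{p_i-p_j}E_{i'j}\otimes E_{ij'}$, we have
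\begin{equation}\label{eq:R}
R=\sum_{i,j}q^{\delta_{ij}-\delta_{ij'}}E_{ji}\otimes E_{ij}
+(q-q^{-1})\sum_{i>j}(E_{jj}\otimes E_{ii}-F_{ij}),
\end{equation}
and we put
\[K=\sum_{i,j}F_{ij}=\epsilon\,cc^T,\qquad\mbox{where }c=\sum_j\epsilon_jq^{-p_j}e_j\otimes e_{j'}.\]
Thus $K^2=\delta K$ with $\delta=\epsilon\sum_jq^{-2p_j}\neq 0$. Both $R$ and $K$ are symmetric matrices, since $F_{ij}^T=F_{j'i'}$.

Let $R_i$, $K_i$ denote $R$, $K$ acting on the factors $i,i+1$ of $V^{\otimes r}$. They satisfy the Birman-Murakami-Wenzl relations (see \cite{rtf}, \cite{wenzl}, or Chapter 8 of \cite{ks}): with $\nu=\epsilon q^{\epsilon-N}$ and $|i-j|=1$,
\begin{gather}
R_i-R_i^{-1}=(q-q^{-1})(1-K_i),\qquad R_iR_jR_i=R_jR_iR_j,\label{eq:bmw1}\\
R_iK_i=K_iR_i=\nu K_i,\quad R_iR_jK_i=K_jK_i=K_jR_iR_j,\quad K_iK_jK_i=K_i.\label{eq:bmw2}
\end{gather}
For $SL_q(N)$ only \eqref{eq:bmw1} has content.

Setting $K_i=0$ in \eqref{eq:bmw1}, and letting distant generators commute, gives the defining relations of the {\it Hecke algebra} $H_r(q)$. For our values of $q$ it is semisimple. Its simple modules $M_{\mu}$ can be labelled by the partitions $\mu=(\mu_1\geq\mu_2\geq\cdots)$ of $r$ in such a way that $M_{\mu}$ contains a vector $v\neq 0$ with
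\begin{equation}\label{eq:alt}
R_iv=-q^{-1}v\qquad\mbox{for all }i\notin\{\mu_1,\ \mu_1+\mu_2,\ \ldots\}.
\end{equation}
Here $M_\mu$ is the Specht module whose diagram has column lengths $\mu_1,\mu_2,\ldots$; see \cite{dj} or Chapter 3 of \cite{m}. Partitions are padded with zeros when necessary.

The {\it FRT-bialgebra} $\caa=\frt$ is generated by the entries of an $N\times N$ matrix ${\bf u}=(u^i_j)$, with relations
\begin{equation}\label{eq:frt}
R{\bf u}_1{\bf u}_2={\bf u}_1{\bf u}_2R,\qquad K{\bf u}_1{\bf u}_2={\bf u}_1{\bf u}_2K,
\end{equation}
where ${\bf u}_k$ is ${\bf u}$ placed in the $k$th tensor factor. For $q\neq 1$ the second relation follows from the first by \eqref{eq:bmw1}. For $q=1$ the two together define the classical counterpart used in \cite{dl}. The comultiplication is $\Delta(u^i_j)=\sum_ku^i_k\otimes u^k_j$. Each homogeneous component $\caa_r$ is a subcoalgebra, so the {\it cocommutative} elements, those $f$ for which $\Delta(f)$ is fixed by the flip, form a graded subalgebra $\caa\coc=\bigoplus_r\caa_r\coc$.

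The {\it quantum exterior algebra} $\bigwedge(G_q)$ is the tensor algebra of $V$ modulo the ideal generated by the $q$-eigenspace of $R$ (for $SL_q(N)$ and $Sp_q(N)$), or by the image of $R+q^{-1}$ (for $O_q(N)$). It is an $\caa$-comodule algebra via $e_i\mapsto\sum_je_j\otimes u^j_i$. Its degree $d$ component $\bigwedge^d(G_q)$ has the basis $e_{i_1}\cdots e_{i_d}$, $i_1<\cdots<i_d$; see sections 9.2 and 9.3 of \cite{ks}.

Let $\rho_d\in\caa_d$ be the sum of the diagonal matrix coefficients of $\bigwedge^d(G_q)$; in particular $\rho_0=1$. For $SL_q(N)$, the quantum determinant is $\qdet=\rho_N$. In the other cases the line $\mc c=\im K$ is a subcomodule of $V\otimes V$, and $\qdet\in\caa_2$ is defined by ${\bf u}_1{\bf u}_2c=\qdet c$. Being traces of corepresentations, all these elements are cocommutative.

Finally, in the orthogonal and symplectic cases we use the following remark twice:
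\begin{equation}\label{eq:rank}
\mbox{\it the rank of a matrix over $\mq[q^{\pm1/2}]$ cannot grow when $q^{1/2}$ is set to $1$.}
\end{equation}
Indeed, a minor which vanishes at a transcendental number is the zero Laurent polynomial.

\section{Cocommutative elements of a given degree}\label{sec:count}

Call a partition $\mu$ {\it admissible} if
\[\mu_1\leq N\ \mbox{ for }SL_q(N),\qquad \mu_1\leq l\ \mbox{ for }Sp_q(N),\qquad \mu_1+\mu_2\leq N\ \mbox{ for }O_q(N).\]
Let $P_r$ be the set of admissible $\mu$ with $|\mu|=r$ in the case of $SL_q(N)$, and with $|\mu|\in\{r,r-2,r-4,\ldots\}$ in the other cases. The only purpose of this section is to prove that $\dim\caa_r\coc\leq|P_r|$. This could also be read off from Hayashi's decomposition, so a reader who grants the starting point of \cite{dl} may skip this section and both appendices.

Let $\cbb_r\subseteq\End(V^{\otimes r})$ be the unital algebra generated by the $R_i$ and $K_i$; thus $\cbb_0=\cbb_1=\mc$. Write $n_r$ for the number of isomorphism classes of simple $\cbb_r$-modules.

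\begin{lemma}\label{lem:semisimple}
The algebra $\cbb_r$ is semisimple, and $\dim\caa_r\coc=n_r$.
\end{lemma}

\begin{proof}
For $SL_q(N)$, the algebra $\cbb_r$ is a quotient of $H_r(q)$, hence semisimple. Otherwise its generators are symmetric matrices over the field $\mf=\mq(q^{1/2})$, which is isomorphic to a subfield of the reals. The $\mf$-algebra they generate is closed under transposition, and $\Tr(xx^T)\neq 0$ for each of its non-zero elements $x$. So the form $\Tr(xy)$ is non-degenerate on this algebra, and hence on its scalar extension $\cbb_r$. If $x$ lies in the radical of $\cbb_r$, then every $xy$ is nilpotent and has trace zero, so $x=0$.

A linear function on $\caa_r$ is given by the matrix $X\in\End(V^{\otimes r})$ of its values on the entries of ${\bf u}_1\cdots{\bf u}_r$. By \eqref{eq:frt}, the only condition on $X$ is that it commutes with $\cbb_r$, and $\Delta$ is dual to matrix multiplication. So the dual algebra $\caa_r^*$ is the commutant of $\cbb_r$, which is a product of $n_r$ full matrix algebras. The commutators in $\caa_r^*$ therefore span a subspace of codimension $n_r$, and $\caa_r\coc$ is the annihilator of this subspace.
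\end{proof}

\begin{lemma}\label{lem:hecke}
A simple $\cbb_r$-module $M$ killed by all the $K_i$ is isomorphic to $M_{\mu}$ for an admissible partition $\mu$ of $r$.
\end{lemma}

\begin{proof}
We may assume $r\geq 2$. By \eqref{eq:bmw1}, $M$ is a simple $H_r(q)$-module, say $M_\mu$. Since $\cbb_r$ is semisimple and acts faithfully on $V^{\otimes r}$, we may take $M\subseteq V^{\otimes r}$. Choose $0\neq v\in M$ satisfying \eqref{eq:alt}.

For $SL_q(N)$, the $(-q^{-1})$-eigenspace of $R$ is spanned by the vectors $e_a\otimes e_b-qe_b\otimes e_a$, $a<b$. Hence the set of basis tensors occurring in $v$ is stable under permutations of the first $\mu_1$ places, and none of them has equal adjacent indices in these places. So their first $\mu_1$ indices are distinct, and $\mu_1\leq N$.

In the other cases, $v$ solves the linear system consisting of \eqref{eq:alt} and the equations $K_1wv=0$, where $w$ runs over all words in the $R_i$. By \eqref{eq:rank}, this system has a non-zero rational solution at $q=1$, where the $R_i$ become the adjacent transpositions. That solution is alternating in the first $\mu_1$ places and in the next $\mu_2$ places, and its contraction by $c^T$ in any two places is zero. By Weyl's lemma (Lemma~\ref{lem:weyl} in Appendix B), $\mu$ is admissible.
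\end{proof}

\begin{proposition}\label{prop:upper}
We have $\dim\caa_r\coc\leq|P_r|$ for all $r\geq 0$.
\end{proposition}

\begin{proof}
For $SL_q(N)$, and for $r\leq 1$, this is immediate from the two lemmas. Otherwise consider the idempotent $e=\delta^{-1}K_{r-1}$. The simple $\cbb_r$-modules not killed by $e$ correspond bijectively to the simple modules of $e\cbb_re$. This algebra equals $\cbb_{r-2}e\cong\cbb_{r-2}$ (Lemma~\ref{lem:corner} in Appendix A), so there are $n_{r-2}$ of them. By \eqref{eq:bmw2} the $K_i$ are conjugate to one another, so the remaining simple modules are killed by all the $K_i$. By Lemma~\ref{lem:hecke} there are at most $|P_r|-|P_{r-2}|$ of these. Induction gives $n_r\leq|P_r|$.
\end{proof}

\section{Cocommutative elements as functions on monomial matrices}\label{sec:values}

For $SL_q(N)$, let $T$ be the group of all matrices ${\rm diag}(x_1,\ldots,x_N)$ with $x_i\in\mq^{\times}$. In the other cases let $T$ be the subgroup defined by $x_ix_{i'}=1$ for all $i$; for odd $N$, the middle entry may thus be $1$ or $-1$. Put $\Gamma=T$, except for $O_q(2l)$. There put $\Gamma=T\cup sT$, where $s$ is the permutation matrix exchanging $e_l$ and $e_{l+1}$. Define functions $\sigma_d$ on $\Gamma$ by
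\[\det(1+zg)=\sum_{d=0}^N\sigma_d(g)z^d,\]
so that $\sigma_d(g)$ is the trace of $g$ on the ordinary exterior power $\bigwedge^dV$. In the orthogonal and symplectic cases, $g$ and $g^{-1}$ have the same characteristic polynomial, whence
\begin{equation}\label{eq:reciprocal}
\sigma_{N-a}=\sigma_N\sigma_a\quad(0\leq a\leq N),\qquad\sigma_N^2=1.
\end{equation}

\begin{lemma}\label{lem:evaluation}
For each $g\in\Gamma$, the substitution ${\bf u}\mapsto g$ defines an algebra homomorphism $\caa\to\mc$, $f\mapsto f(g)$, and $\rho_d(g)=\sigma_d(g)$. For $O_q(N)$ and $Sp_q(N)$ we have $\qdet(g)=1$.
\end{lemma}

\begin{proof}
For $g\in T$, the matrix $g\otimes g$ commutes with each term in the formulae for $R$ and $K$, and it fixes $c$. For $O_q(2l)$, the transposition $(l,l+1)$ commutes with $i\mapsto i'$, and it preserves the $p_i$ because $p_l=p_{l+1}=0$. So $s\otimes s$ fixes $c$, and commutes with $K$ and with the first sum in \eqref{eq:R}. It also commutes with the second sum: the only pair $i>j$ whose order gets reversed is $(l+1,l)$, and the corresponding summand $E_{ll}\otimes E_{l+1,l+1}-F_{l+1,l}$ is zero. Thus every $g\in\Gamma$ satisfies \eqref{eq:frt}, and the assertion on $\qdet$ holds.

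The number $\rho_d(g)$ is the trace of the map induced by $g^{\otimes d}$ on $\bigwedge^d(G_q)$. For diagonal $g$, the monomial basis shows that this is $\sigma_d(g)$. Now let $G_q=O_q(2l)$ and $g\in sT$. The middle $2\times2$ block of $g$ has eigenvalues $\pm1$, so $g$ is diagonalizable over $\mq$. The multiplicity of $\theta\in\mq$ as an eigenvalue on $\bigwedge^d(G_q)$ is then the codimension of
\[\im(g^{\otimes d}-\theta)+\sum_i\im(R_i+q^{-1})\]
in $V^{\otimes d}$. By \eqref{eq:rank}, this is at most the multiplicity of $\theta$ on $\bigwedge^dV$. Both families of multiplicities add up to $\binom Nd$. So they coincide, and the traces agree.
\end{proof}

For a partition $\mu$ with $\mu_1\leq N$, write $\rho_{\mu}=\rho_{\mu_1}\rho_{\mu_2}\cdots$ and $\sigma_{\mu}=\sigma_{\mu_1}\sigma_{\mu_2}\cdots$. In the orthogonal case put $m=N-l-1$; that is, $m=l-1$ for $N=2l$, and $m=l$ for $N=2l+1$.

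\begin{lemma}\label{lem:independent}
The functions $\sigma_{\mu}$ with $\mu$ admissible are linearly independent on $\Gamma$.
\end{lemma}

\begin{proof}
For $SL_q(N)$ this is the algebraic independence of the elementary symmetric polynomials. Otherwise let $\Gamma^{\pm}$ be the part of $\Gamma$ where $\sigma_N=\pm1$; in the symplectic case only $\Gamma^+$ occurs. On either part we have
\[\det(1+zg)=\phi(z)\prod_{i=1}^n(1+w_iz+z^2),\qquad w_i=x_i+x_i^{-1},\]
with a fixed $\phi\in\{1,\,1+z,\,1-z,\,1-z^2\}$, where $n=l$ on $\Gamma^+$ and $n=m$ on $\Gamma^-$. The $w_i$ range independently over an infinite set. For $d\leq n$, the function $\sigma_d$ is a polynomial in the $w_i$ whose top degree part is their $d$th elementary symmetric polynomial. Hence $\sigma_1,\ldots,\sigma_l$ are algebraically independent on $\Gamma^+$, and $\sigma_1,\ldots,\sigma_m$ are so on $\Gamma^-$. This settles the symplectic case.

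For $O_q(N)$, the admissible partitions are those with all parts at most $l$, and those of the form $\mu=(N-a,\mu_2,\mu_3,\ldots)$ with $\mu_2\leq a\leq m$. For the latter, \eqref{eq:reciprocal} gives $\sigma_{\mu}=\sigma_N\sigma_{\kappa}$, where $\kappa=(a,\mu_2,\mu_3,\ldots)$ runs exactly once through the partitions with all parts at most $m$. So a linear relation takes the form
\[f(\sigma_1,\ldots,\sigma_l)+\sigma_Nh(\sigma_1,\ldots,\sigma_m)=0.\]
Restriction to $\Gamma^+$ shows that $f=-h$ as polynomials. Restriction to $\Gamma^-$ then gives $2h=0$.
\end{proof}

By the {\it standard monomials} we mean the $\rho_{\mu}$ in the case of $SL_q(N)$, and the $\qdet^k\rho_{\mu}$ $(k\geq 0)$ in the other cases, with $\mu$ admissible. Those of degree $r$ are indexed by $\mu\in P_r$.

\begin{proposition}\label{prop:basis}
The standard monomials form a basis of $\caa\coc$. A homogeneous cocommutative element which vanishes on $\Gamma$ is zero. In particular, $\caa\coc$ is commutative.
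\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:evaluation} and \ref{lem:independent}, the $|P_r|$ standard monomials of degree $r$ give linearly independent functions on $\Gamma$. By Proposition~\ref{prop:upper} they must be a basis of $\caa_r\coc$, and so evaluation on $\Gamma$ is injective on this space. For the last claim, apply this to the commutator of two homogeneous elements of $\caa\coc$.
\end{proof}

We can now read off \cite[Theorem 3.3]{dl}.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] $\caa(SL_q(N))\coc$ is the polynomial algebra on $\rho_1,\ldots,\rho_N=\qdet$, with Hilbert series $\prod_{i=1}^N(1-t^i)^{-1}$.

\item[(ii)] $\caa(Sp_q(2l))\coc$ is the polynomial algebra on $\qdet,\rho_1,\ldots,\rho_l$, with Hilbert series $(1-t^2)^{-1}\prod_{i=1}^l(1-t^i)^{-1}$.

\item[(iii)] As a commutative algebra, $\caa(O_q(N))\coc$ is presented by the generators $\qdet,\rho_1,\ldots,\rho_N$ and the relations
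\begin{align*}
\rho_{N-i}\rho_{N-j}&=\rho_i\rho_j\qdet^{N-i-j}&&(0\leq i\leq j\leq l),\\
\rho_i\rho_{N-j}\qdet^{j-i}&=\rho_j\rho_{N-i}&&(0\leq i<j\leq l).
\end{align*}
The following monomials, with arbitrary exponents $k,k_i\geq 0$, form a basis $B(N)$:
\begin{itemize}
\item[(a)] $\qdet^k\rho_1^{k_1}\cdots\rho_l^{k_l}$;
\item[(b)] $\rho_N\qdet^k\rho_1^{k_1}\cdots\rho_m^{k_m}$;
\item[(c)] $\rho_{N-a}\qdet^b\rho_1^{k_1}\cdots\rho_{a-b-1}^{k_{a-b-1}}\rho_a^{k_a}\cdots\rho_m^{k_m}$, where $0\leq b<a\leq m$.
\end{itemize}
With $\psi=1-t^l$ for $N=2l$, and $\psi=1$ for $N=2l+1$, the Hilbert series is
\[\frac{1+\psi\, t^N+\psi\,(1-t^2)\sum_{0\leq b<a\leq m}t^{N-a+2b}\prod_{k=a-b}^{a-1}(1-t^k)}{(1-t^2)\prod_{i=1}^l(1-t^i)}.\]
\end{itemize}
\end{theorem}

\begin{proof}
In (i) and (ii), the standard monomials are exactly the monomials in the listed generators, so Proposition~\ref{prop:basis} gives the result.

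In (iii), put $(a,b)=(N-i,N-j)$ in the first family of relations, and $(a,b)=(N-i,j)$ in the second. Apart from the tautology $\rho_l^2=\rho_l^2$ for $N=2l$, the two families together say precisely that
\begin{equation}\label{eq:straighten}
\rho_a\rho_b=\qdet^{a+b-N}\rho_{N-a}\rho_{N-b}\qquad(b\leq a\leq N,\ \ a+b>N).
\end{equation}
Both sides of \eqref{eq:straighten} have degree $a+b$, and they agree on $\Gamma$ by \eqref{eq:reciprocal}. So they are equal by Proposition~\ref{prop:basis}. A non-standard monomial in the generators contains the left hand side of some relation \eqref{eq:straighten}. Applying that relation keeps the degree and raises the exponent of $\qdet$, so after finitely many steps we reach a standard monomial. Since the standard monomials form a basis, the relations are complete.

Next we check that $B(N)$ is the standard basis written differently. The monomials (a) are the standard ones with $\mu_1\leq l$. All other members of either family have the form
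\[\rho_{N-a}\qdet^b\rho_{\lambda},\qquad 0\leq a\leq m,\quad b\geq 0,\quad\lambda_1\leq m.\]
Give such a monomial the label $(\kappa,n)$, where $\kappa$ is $\lambda$ with the part $a$ inserted, and $n=a-b$. Its degree is $N+|\kappa|-2n$, and its restriction to $\Gamma$ is $\sigma_N\sigma_{\kappa}$. By Proposition~\ref{prop:basis}, monomials with the same label are therefore equal in $\caa$.

The monomials with a given label $(\kappa,n)$ correspond to the choices of a number $a\geq n$ in the set $\{0,\kappa_1,\kappa_2,\ldots\}$. The choice is the largest possible if and only if $\lambda_1\leq a$, that is, if and only if the monomial is standard. It is the smallest possible if and only if either $a=0$, or else $b<a$ and $\lambda$ has no part in $\{a-b,\ldots,a-1\}$; that is, if and only if the monomial is of type (b) or (c). So each label that occurs is carried by exactly one standard monomial and by exactly one member of $B(N)$. Hence $B(N)$ is a basis. Summing $t^{\deg}$ over (a), (b) and (c) gives the three terms of the Hilbert series.
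\end{proof}

\noindent{\bf Example.} For $O_q(3)$ the relations \eqref{eq:straighten} are
\[\rho_2^2=\qdet\rho_1^2,\qquad\rho_3\rho_1=\qdet\rho_2,\qquad\rho_3\rho_2=\qdet^2\rho_1,\qquad\rho_3^2=\qdet^3,\]
and the standard monomials are $\qdet^k\rho_1^j$, $\qdet^k\rho_2\rho_1^j$ and $\qdet^k\rho_3$. To obtain $B(3)$, rewrite $\qdet^k\rho_2\rho_1^j$ as $\rho_3\qdet^{k-1}\rho_1^{j+1}$ whenever $k\geq 1$.

\section{Appendix A}\label{appendix-a}

This appendix proves the standard consequence of \eqref{eq:bmw1} and \eqref{eq:bmw2} needed in Proposition~\ref{prop:upper}; compare \cite{bw}, \cite{wenzl}. We regard $\cbb_{r-1}$ as a subalgebra of $\cbb_r$ acting on the first $r-1$ factors. A product of subspaces means the span of the products.

\begin{lemma}\label{lem:corner}
For $O_q(N)$ and $Sp_q(N)$, and for $r\geq2$, we have $K_{r-1}\cbb_rK_{r-1}=\cbb_{r-2}K_{r-1}$.
\end{lemma}

\begin{proof}
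The span $Q_i$ of $1,R_i,K_i$ is an algebra containing $R_i^{-1}$, and $Q_iK_i=\mc K_i$. This settles $r=2$. For $|i-j|=1$, the relations \eqref{eq:bmw2} give
\[R_iR_jK_i=K_jK_i,\quad R_iK_jK_i=R_j^{-1}K_i,\quad K_iR_jK_i=\nu^{-1}K_i,\quad K_iK_jK_i=K_i.\]
Hence $K_iQ_jK_i=\mc K_i$ and $Q_iQ_jK_i\subseteq Q_jK_i$, and by transposing, $K_iQ_jQ_i\subseteq K_iQ_j$. Together with $R_iR_jR_i=R_jR_iR_j$ and $R_iK_jR_i=R_j^{-1}K_iK_jR_i$, this yields $Q_iQ_jQ_i\subseteq Q_jQ_iQ_j$.

We claim that $\cbb_r=\cbb_{r-1}Q_{r-1}\cbb_{r-1}$. This is clear for $r=2$. For $r\geq3$, since $\cbb_{r-2}$ commutes with $Q_{r-1}$, induction gives
\[Q_{r-1}\cbb_{r-1}Q_{r-1}=\cbb_{r-2}Q_{r-1}Q_{r-2}Q_{r-1}\cbb_{r-2}\subseteq\cbb_{r-1}Q_{r-1}\cbb_{r-1}.\]
So the right hand side is an algebra containing the generators of $\cbb_r$, which proves the claim. The same computation with $K_{r-1}$ as the last factor gives $Q_{r-1}\cbb_{r-1}K_{r-1}\subseteq\cbb_{r-1}K_{r-1}$. Thus $\cbb_rK_{r-1}=\cbb_{r-1}K_{r-1}$, and
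\[K_{r-1}\cbb_rK_{r-1}=\cbb_{r-2}K_{r-1}Q_{r-2}K_{r-1}\cbb_{r-2}=\cbb_{r-2}K_{r-1},\]
as required.
\end{proof}

\section{Appendix B}\label{appendix-b}

Here $q=1$, so $c^T$ is the bilinear form $(e_i,e_j)=\epsilon_i\delta_{i'j}$. The following fact goes back to Weyl \cite{w}. We prove it by the ${\mathrm{sl}}_2$ commutator familiar from the Lefschetz decomposition.

\begin{lemma}\label{lem:weyl}
Let $v\in V^{\otimes r}$ be a non-zero tensor with real coordinates, alternating in the first $a$ places and in the next $b$ places, whose contraction in any two places is zero. Then $a+b\leq N$ in the orthogonal case, and $a\leq l$ in the symplectic case.
\end{lemma}

\begin{proof}
In the orthogonal case put $d=a+b$ and $n=N$, and take the basis $\xi_i=(e_i,0)$, $\eta_i=(0,e_{i'})$ $(i\leq n)$ of $W=V\oplus V$. In the symplectic case put $d=a$ and $n=l$, and take the basis $\xi_i=e_i$, $\eta_i=e_{i'}$ $(i\leq n)$ of $W=V$. We must show that $d\leq n$. Applying a suitable coordinate function to the last $r-d$ places of $v$, we get a non-zero real element $w$ of $\bigwedge^aV\otimes\bigwedge^bV$ or of $\bigwedge^aV$, respectively. In both cases we regard $w$ as an element of $\bigwedge^dW$.

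Declare the monomial basis of $\bigwedge W$ orthonormal. Let $L_i$ be multiplication by $\xi_i\wedge\eta_i$, and let $L=\sum_iL_i$. On the space containing $w$, the adjoint $L^*$ is a scalar multiple of a contraction (or is zero for degree reasons), so $L^*w=0$. For $i\neq j$ the operators $L_i^*$ and $L_j$ commute. The operator $L_i^*L_i-L_iL_i^*$ multiplies a monomial by $1$, $0$ or $-1$, according as the monomial contains none, one or both of $\xi_i,\eta_i$. Therefore $L^*L-LL^*$ acts on $\bigwedge^dW$ as the scalar $n-d$, and $(n-d)\|w\|^2=\|Lw\|^2\geq0$.
\end{proof}

\end{document}
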